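# Universally Efficient Estimation of Spot Volatility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optimality results for spot volatility estimation usually compare kernels and bandwidths within one class of volatility models. We construct a single real-time estimator, with no tuning parameters, whose integrated squared error is asymptotically equal to that of the exact nonlinear filter of the true model, both in rate and in constant. This holds simultaneously for all volatilities that have a suitable tangent process, including diffusive, rough, long-memory and pure-jump volatilities, with leverage. In the absence of leverage, we also prove that the smallest two-sided risk is the real-time risk divided by $2H+1$, where $H$ is the scaling index of the volatility, and we attain it without knowing the model. For pure-jump volatilities, the efficient estimators converge at a faster rate than the optimally tuned kernel estimator.

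## 1 Introduction

The spot volatility of an asset must be recovered from discretely sampled prices. How well this can be done depends on the local behavior of the volatility, on which there is no agreement. Besides diffusions and long-memory processes, the literature proposes rough processes (Gatheral et al. 2018) and pure-jump processes (Todorov and Tauchen 2011). Each description calls for a different estimator.

The standard estimator is a kernel average of squared returns (Foster and Nelson 1996, Fan and Wang 2008, Kristensen 2010). Figueroa-López and Li (2016) expanded its mean squared error under a local scaling condition and without leverage. They derived the optimal bandwidth, proved that the exponential kernel is the best kernel for Brownian volatility, and treated fractional volatility numerically. Figueroa-López and Wu (2024) and Boniece et al. (2025) extended the semimartingale theory to leverage, noise and price jumps. For diffusions with known coefficients, Nelson and Foster (1994) found the best ARCH-type filter and showed that signed returns help under leverage. In these works, the optimum is taken over a prescribed family of estimators, and the type of volatility is known.

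This leaves two questions. What is the smallest error that any estimator can achieve? Can it be achieved without knowing the model?

In this work, we answer both. The smallest real-time error is given by a filtering problem for the tangent process of the volatility, and one estimator attains it in all the models considered (Theorem 3.1). This estimator is asymptotically equivalent to the conditional expectation computed by someone who knows the whole model. Without leverage, we obtain the corresponding two-sided result (Theorem 4.1). For a volatility driven by an $\alpha$-stable process, the optimal mean squared error has order $n^{-2/(2+\alpha)}$, whereas the best kernel and bandwidth give $n^{-1/2}$. To our knowledge, no estimator was previously known to be efficient across these classes.

Our method borrows from information theory. We use exponential weights (see Cesa-Bianchi and Lugosi 2006) and the identities between information and estimation error of Duncan (1970), Guo et al. (2005) and Weissman (2010). Building universal filters and smoothers from universal predictors is also a known idea (Weissman et al. 2007, Yan et al. 2025). That theory concerns a fixed noisy channel and an excess loss that tends to zero. Here the optimal loss itself tends to zero at an unknown rate, the signal is not stationary, and it is driven in part by the observation noise. For fractional Gaussian signals in white noise, the exact constants and the factor $2H+1$ appear in Chigansky et al. (2018).

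Our results have limits. They are asymptotic for each fixed model, they exclude microstructure noise and price jumps, and we make no claim about computational cost.

Section 2 introduces the estimator, the assumptions and the main examples. Section 3 treats real-time estimation, and Section 4 treats two-sided estimation. The technical proofs are in the Appendix.

## 2 Estimators and Assumptions

### 2.1 Framework and Estimators

On a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t)_{t\ge0},\mathbb P)$, the log price is
$$X_t=X_0+\int_0^t e^{V_s/2}\,dB_s ,$$
where $B$ is a Brownian motion and the log variance $V$ is adapted and càdlàg. A drift is added in Remark 3.1. With $t_i=i/n$, we observe the normalized returns
$$x_i=\sqrt n\,(X_{t_{i+1}}-X_{t_i}),\qquad 0\le i<n .$$
A *real-time estimator* is a sequence $\tilde V_i$ of functions of $x_0,\dots,x_{i-1}$, where $\tilde V_i$ estimates $V_{t_i}$. We write $N_v=N(0,e^v)$.

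Our estimator averages a countable family of real-time estimators, called experts. Each expert follows a piecewise constant reference path and may correct it by a nonlinear local rule.

**Rules.** A *rule* $F$ of length $M\in\mathbb N$ consists of a power of two $d$, a level $A\in\mathbb N$, and functions $F_1,\dots,F_{Md}$. Each $F_l$ is a polynomial with rational coefficients in $l-1$ vectors of $\mathbb R^2$, clipped to $[-A,A]$.

**Experts.** An expert $f$ has a *header*, consisting of positive integers $k,M,m$ and rules $F^1,\dots,F^m$ of length $M$ whose parameters $d$ divide $k$. The indices $i$ are cut into consecutive *blocks* of size $Mk$. For each block, the expert specifies a base level $u\in(Mk)^{-1/2}\mathbb Z$, an integer $1\le q\le Mk$, integers $a_1,\dots,a_q$, and a switch.

The block is cut, in a fixed way, into $q$ consecutive *pieces* whose sizes differ by at most one. On the $j$th piece, the reference path is
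$$\psi_i=u+a_j\,(q/Mk)^{1/2}.$$
If the switch is off, $f_i=\psi_i$. If it is on, the expert uses the rule $F=F^j$ for which the block starts at a time in $[(j-1)/m,j/m)$. It cuts the block into *cells* of $k/d$ indices and computes
$$T^\psi_l=k^{-1/2}\sum_{i\in\text{cell }l}\big(x_ie^{-\psi_i/2},\;x_i^2e^{-\psi_i}-1\big).\tag{2.1}$$
For $i$ in cell $l$, it then sets $f_i=\psi_i+k^{-1/2}F_l(T^\psi_1,\dots,T^\psi_{l-1})$.

**Weights.** Let $\nu(a)\propto(1+|a|)^{-2}$ be a probability on $\mathbb Z$. Enumerate the tuples $(M,m,F^1,\dots,F^m)$ once and for all. An expert whose tuple has number $r$ receives the weight
$$\pi_f=\nu(k)\,\nu(r)\prod_{\text{blocks}}\Big[\tfrac12\,\nu(q)\,\nu\big(\sqrt{Mk}\,(u-u_-)\big)\prod_{j\le q}\nu(a_j-a_{j-1})\Big].$$
Here $a_0=0$, and $u_-$ is the previous base level, or zero for the first block. Thus $\sum_f\pi_f\le1$.

**The estimator.** Put $y_i=e^{-x_i^2/2}$ and $\varphi(v)=(1+e^v)^{-1/2}$. Then $\varphi(v)$ is the mean of $y_i$ when $x_i\sim N_v$. We define $\hat V_i$ by
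$$\varphi(\hat V_i)=\frac{\sum_f\pi_fe^{-S_i(f)/2}\,\varphi(f_i)}{\sum_f\pi_fe^{-S_i(f)/2}},\qquad S_i(f)=\sum_{j<i}\big(y_j-\varphi(f_j)\big)^2 .\tag{2.2}$$
Nothing in (2.2) depends on the model.

### 2.2 Assumptions on the Volatility Process

Write $\operatorname{osc}(V;I)=\sup_{s,t\in I}|V_t-V_s|$.

**Assumption 1.** We have $|V|\le K$ for some constant $K$. For some $H\in(0,1)$ and $p\in(2/(1+H),2]$, and for all intervals with $|I|\le1$,
$$\mathbb E\operatorname{osc}(V;I)^p\le C|I|^{pH}.$$

Throughout, $\beta=2H+1$. Note that $p>1$ and $pH>2H/\beta$.

Let $W$ be independent of $B$ and have finitely many independent coordinates, each Brownian or strictly stable. Suppose that $(B,W)$ is an $(\mathcal F_t)$-Lévy process. Set $B^{s,h}_u=h^{-1/2}(B_{s+hu}-B_s)$, and define $W^{s,h}$ likewise, scaling each coordinate by its own exponent. The pair $(B^{s,h},W^{s,h})$ has the law of $(B,W)$ and is independent of $\mathcal F_s$.

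**Assumption 2.** There exist

1. a progressively measurable process $\theta$ with values in a Polish space;
2. a measurable map $\Phi(\theta,b,w)$ with values in the càdlàg paths, such that $\Phi_u$ depends on $b$ only through $b|_{[0,u]}$;
3. $\mathcal F_s$-measurable paths $P^{s,h}_u=\int_0^u\dot P^{s,h}_v\,dv$ with $\mathbb E(\dot P^{s,h}_v)^2\le Cv^{2H-2}$,

such that, for almost every $t\in[0,1]$ and every $M$,
$$\sup_{u\le M}\Big|\frac{V_{s+hu}-V_s}{h^H}-P^{s,h}_u-\Phi_u(\theta_t,B^{s,h},W^{s,h})\Big|\xrightarrow{\ \mathbb P\ }0\qquad(s\downarrow t,\ h\downarrow0).$$

The process $\theta$ holds local parameters such as the volatility of volatility. The term $P$ is the memory of the past. The tangent process $\Phi$ need not be Gaussian, Markov or linear in the noise, and its dependence on $B$ is the leverage effect.

**The tangent filtering problem.** Fix a value $\theta$. Let $(B',W')$ be a copy of $(B,W)$ and let $W^\perp$ be an independent Brownian motion. Set
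$$Z=\Phi(\theta,B',W'),\qquad Y_u=\int_0^uZ_v\,dv+\sqrt2\,W^\perp_u,\qquad\mathcal Y_u=\sigma(B'_v,Y_v:v\le u).$$
By Fatou's lemma, $\sup_{u\le M}|Z_u|$ is integrable for $dt\otimes\mathbb P$-almost every value $\theta=\theta_t$. We consider only such values. Define
$$R_M(\theta)=\frac1M\int_0^M\mathbb E\big(Z_u-\mathbb E[Z_u\mid\mathcal Y_u]\big)^2du,\qquad\Lambda_M=\int_0^1R_M(\theta_t)\,dt .$$

### 2.3 Common Volatility Processes

Let $V=g(U)$, where $g\in C^2$ is bounded with bounded derivatives and $U=U^0+U^1$. The adapted càdlàg process $U^1$ is assumed *negligible*: it satisfies the moment bound of Assumption 1, and $\operatorname{osc}(U^1;[s,s+h])=o_P(h^H)$ uniformly in $s$. Bounded drifts are negligible. So are the usual square-integrable jump terms when $H=1/2$. Below, $a$ and $b$ are bounded, adapted and càdlàg.

**Proposition 2.1.** *Assumptions 1 and 2 hold in both of the following cases, and $\Lambda_M$ converges in $L^1$ to the stated limit $\Lambda$.*

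*(a) (Diffusive, rough and long-memory volatility.) The index $H\in(0,1)$ is arbitrary, $W$ is Brownian, both noises are extended to negative times, and*
$$U^0_t=\int_{-\infty}^t\frac{(t-r)^{H-1/2}-(-r)_+^{H-1/2}}{\Gamma(H+1/2)}\,(a_r\,dB_r+b_r\,dW_r).$$
*Then*
$$\Lambda=\frac{2^{1-1/\beta}}{\sin(\pi/\beta)}\int_0^1|g'(U_t)b_t|^{2/\beta}dt .$$

*(b) (Pure-jump volatility.) The process $W$ is strictly $\alpha$-stable with $1<\alpha<2$, $H=1/\alpha$, and $U^0_t=\int_0^tb_{r-}\,dW_r$. Then*
$$\Lambda=\kappa\int_0^1|g'(U_t)b_t|^{2\alpha/(2+\alpha)}dt,$$
*where $\kappa\in(0,\infty)$ is the limit, as $u\to\infty$, of the mean squared filtering error at time $u$ for the signal $Z=W'$.*

### 2.4 Preliminary Results

The next four lemmas are proved in the Appendix. The first is an oracle inequality in which the expert may be chosen in hindsight. Let $\mu_i=\mathbb E[y_i\mid\mathcal F_{t_i}]$.

**Lemma 2.1.** *For $0<\delta<1$,*
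$$\mathbb E\sum_i(\varphi(\hat V_i)-\mu_i)^2\le\mathbb E\inf_f\Big\{(1+\delta)\sum_i(\varphi(f_i)-\mu_i)^2+\frac3\delta\log\frac1{\pi_f}\Big\}.$$

The second shows that returns are nearly Gaussian, even under leverage. Here $d_H$ is the Hellinger distance.

**Lemma 2.2.** *If $B$ remains a Brownian motion after time $t_i$ in a filtration $\mathcal H_u\supset\mathcal F_u$, then*
$$\mathbb E\,d_H^2\big(\mathcal L(x_i\mid\mathcal H_{t_i}),N_{V_{t_i}}\big)\le Cn^{-pH}.$$

Since $y_i$ is bounded, it follows that
$$\sum_i\mathbb E\big(\mu_i-\varphi(V_{t_i})\big)^2\le Cn^{1-pH}=o(n^{1/\beta}).\tag{2.3}$$

From now on, $k\sim n^{2H/\beta}$ is an integer that is eventually divisible by every fixed power of two. We put $\varepsilon=k^{-1/2}$ and $h=k/n$, so that $h^H\sim\varepsilon$. There are $(1+o(1))\,n^{1/\beta}/M$ blocks.

Consider a block that starts at time $s$, and number its indices $0\le i<Mk$. Set
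$$\psi^0_i=V_s+\varepsilon P^{s,h}_{i/k},\qquad\zeta_i=(V_{s+i/n}-\psi^0_i)/\varepsilon,\qquad z_i=x_ie^{-\psi^0_i/2}.$$
Let $T_l$ be the statistic (2.1) for the reference path $\psi^0$. The *block following $t$* is the first block with $s\ge t$.

**Lemma 2.3.** *Fix $M$, $\eta>0$, and a time $t\in(0,1)$ at which Assumption 2 holds. Consider the block following $t$. Let $\mathcal S$ be any $\mathcal F_s$-measurable random element, with values in a Polish space, that includes $\theta_t$, $V_s$, $P^{s,h}$ and the earlier returns.*

*There are arbitrarily large powers of two $d$ such that, for all large $n$, an extension of the space carries $(B',W',W^\perp)$ and uniform variables $\upsilon_l$, all independent of each other and of $\mathcal S$, with the following property. If $Z$ and $Y$ are built from $\theta_t$, then with probability at least $1-\eta$:*

*(a) each $T_l$ equals the increment of $(B',Y)$ over $[(l-1)/d,l/d]$, and the $z_i$ in cell $l$ are a fixed function of $(T_l,\upsilon_l)$;*

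*(b) $k^{-1}\sum_i(\zeta_i-Z_{i/k})^2\le\eta$.*

The last lemma shows that an error in the reference path costs no more than its energy. We apply a rule to continuous data by letting $F_u(B',Y)$ be $F_l$ evaluated at the increments of $(B',Y)$ over the first $l-1$ intervals of length $1/d$, for $u\in[(l-1)/d,l/d)$. We write $[z]$ for $z$ clipped to $[-A,A]$.

**Lemma 2.4.** *If $R_M(\theta)<\infty$, then $MR_M(\theta)$ is four times the conditional mutual information of $Z$ and $Y$ on $[0,M]$, given $B'$. Moreover, for each $A\in\mathbb N$ there is a rule $F^\theta$ of level $A$, measurable in $\theta$, such that for every measurable $e:[0,M]\to[-A,A]$,*
$$\mathbb E\int_0^M\Big([Z_u+e_u]-F^\theta_u\big(B',Y+\textstyle\int_0^\cdot e\big)\Big)^2du\le MR_M(\theta)+\int_0^Me_u^2\,du+1 .$$

## 3 Efficient Estimation in Real Time

We measure accuracy by the normalized integrated squared error
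$$L_n(\tilde V)=n^{2H/\beta}\cdot\frac1n\sum_{i<n}\min\{(\tilde V_i-V_{t_i})^2,1\}.$$
The cap at one is needed only because $\hat V$ does not use the bound $K$.

**Theorem 3.1.** *Under Assumptions 1 and 2, $\Lambda_M$ converges in $L^1$ to a limit $\Lambda$, and the following hold as $n\to\infty$.*

*(i) Every sequence of real-time estimators, even one that depends on the true model, satisfies $\mathbb E(\Lambda-L_n(\tilde V))^+\to0$.*

*(ii) The estimator (2.2) satisfies $L_n(\hat V)\to\Lambda$ in $L^1$.*

*(iii) The exact filter $V^*_i=\mathbb E[V_{t_i}\mid x_0,\dots,x_{i-1}]$ satisfies $n^{-1/\beta}\sum_i\mathbb E(V^*_i-V_{t_i})^2\to\mathbb E\Lambda$, and*
$$n^{-1/\beta}\sum_i\mathbb E\min\{(\hat V_i-V^*_i)^2,1\}\to0 .$$

**Remark 3.1.** In particular, $L_n(\hat V)\le L_n(\tilde V)+o_P(1)$ for every competitor $\tilde V$. This statement is preserved by localization and by absolutely continuous changes of measure. It therefore extends to prices with a locally bounded drift and to unbounded volatilities, such as the Heston model under the Feller condition and the rough Bergomi model.

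**Remark 3.2.** In Proposition 2.1(a), $\Lambda$ does not involve the coefficient $a$. Thus the part of the volatility driven by the price noise causes no first-order error. For diffusions, this is the gain found by Nelson and Foster (1994). The estimator $\hat V$ obtains it without being told $a$, $b$ or $H$.

For a continuous $w\ge0$ on $[-K,K]$, put $\Lambda^w_M=\int_0^1w(V_t)R_M(\theta_t)\,dt$. Define $R_{M,A}$ and $\Lambda^w_{M,A}$ in the same way, with the target $Z_u$ replaced by $[Z_u]$ and with $\mathcal Y_u$ unchanged. Clipping reduces conditional variances, so Fatou's lemma gives $R_{M,A}\uparrow R_M$ as $A\to\infty$.

### 3.1 Lower Bound

**Proposition 3.1.** *For all $M$, $A$, $w$ and all real-time estimators,*
$$\mathbb E\Big(\Lambda^w_{M,A}-\frac1n\sum_iw(V_{t_i})\min\big\{\varepsilon^{-2}(\tilde V_i-V_{t_i})^2,4A^2\big\}\Big)^+\to0 .$$

*Proof.* On the block following $t$, let $c_i=(\tilde V_i-\psi^0_i)/\varepsilon$ and
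$$\ell=\frac1{Mk}\sum_i([c_i]-[\zeta_i])^2 .$$
Each summand is at most the corresponding truncated error. Apply Lemma 2.3, including in $\mathcal S$ the event $E=\{\mathbb E[\ell\mid\mathcal F_s]<R_{M,A}(\theta_t)\}$.

On the coupling event, $c_i$ coincides with a function $c_i'$ of $\mathcal S$, the $\upsilon_l$, and the path of $(B',Y)$ up to time $i/k+1/d$. By part (b) of the lemma, and because $Z$ is càdlàg, $\ell$ differs from
$$\ell'=\frac1M\int_{1/d}^M\big([c'_{\lfloor k(u-1/d)\rfloor}]-[Z_u]\big)^2du$$
by an amount that is arbitrarily small in $L^1$ when $\eta$ is small and $d$ and $n$ are large.

The estimate of $[Z_u]$ in $\ell'$ uses only $\mathcal Y_u$, $\mathcal S$ and independent randomization. Hence $\mathbb E[\ell'\mid\mathcal S]\ge R_{M,A}(\theta_t)-A^2/d$. Taking expectations on $E$ gives
$$\mathbb E\big(R_{M,A}(\theta_t)-\mathbb E[\ell\mid\mathcal F_s]\big)^+\to0\qquad\text{for almost every }t.$$

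By right-continuity, the weights on this block may be replaced by $w(V_s)$ or by $w(V_t)$. Integrate over $t$ by dominated convergence. Finally, the variables $w(V_s)(\ell-\mathbb E[\ell\mid\mathcal F_s])$ of successive blocks are bounded martingale differences, so their average tends to zero in $L^2$. ∎

### 3.2 Upper Bound

Let $w_0=(\varphi')^2$.

**Proposition 3.2.** *We have $\sup_M\mathbb E\Lambda_M<\infty$, and there are constants $\gamma_M\to0$ such that*
$$\limsup_n\,n^{-1/\beta}\,\mathbb E\sum_i\big(\varphi(\hat V_i)-\varphi(V_{t_i})\big)^2\le\mathbb E\Lambda^{w_0}_M+\gamma_M .$$

*Proof.* We choose an expert in hindsight. Its *loss* is $\sum_i(\varphi(f_i)-\varphi(V_{t_i}))^2$ and its *cost* is $\log(1/\pi_f)$. A block contributes to the cost at most
$$C\log\big(2+\sqrt{Mk}\,|u-u_-|\big)+C\sum_{j\le q}\log\big(2+|a_j-a_{j-1}|\big).$$
We always take $u$ to be $V_s$ rounded to the nearest admissible value. By Assumption 1, the first term then has mean $O(\log(2M))$, except in the first block, where it is $O(\log n)$. Constants written $C_M$ may depend on $M$, and all other constants do not.

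**Step 1. Switch off.** For a given $q$, let $I_j$ be the closed time interval of the $j$th piece. Choose $a_j$ by rounding the value of $V$ at its left endpoint. Put
$$D_q=\frac{Mk}q\sum_{j\le q}\operatorname{osc}(V;I_j)^2,\qquad D=\min_q\,(q+D_q).$$
We have $|a_1|\le1$ and $|a_{j+1}-a_j|\le1+(Mk/q)^{1/2}\operatorname{osc}(V;I_j)$. Hence, for the minimizing $q$, the loss of the block and the rest of its cost are at most $CD$.

Since $p/2\le1$, Markov's inequality and Assumption 1 give
$$\mathbb P(D_q>q)\le Cq^{-p/2}\cdot q\,(Mk/q)^{p/2}(Mh/q)^{pH}\le C_M\,q^{1-p(1+H)} .$$
The exponent is less than $-1$. Also $D\le CMk$, because $V$ is bounded. Therefore, for fixed $M$, the variables $D$ are bounded in $L^r$ for some $r>1$, uniformly over $n$ and over the blocks.

Use this option on every block with $M=1$. Lemma 2.1 and (2.3) then show that the limit superior in the statement is finite. Proposition 3.1 now gives $\sup_M\mathbb E\Lambda_M<\infty$, since $w_0$ is bounded below on $[-K,K]$.

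**Step 2. Switch on.** Let $M$ be large, $q=\lceil M/\log^2M\rceil$ and $\lambda=M/q\le\log^2M$. Choose $a_j$ by rounding the value of $\psi^0$ at the start of the $j$th piece. The errors $e_i=(\psi^0_i-\psi_i)/\varepsilon$ are $\mathcal F_s$-measurable. Put $e(u)=e_{\lfloor ku\rfloor}$.

The oscillation of $P^{s,h}$ on the $j$th piece has $L^2$ norm at most $C\lambda^Hj^{H-1}$. Hence
$$\mathbb E\int_0^Me(u)^2du\le q+C\lambda^3M^H=O(M/\log^2M).\tag{3.1}$$
Also $|a_j-a_{j-1}|\le2+C\sqrt M\sup_{u\le M}|P^{s,h}_u|$. So the mean cost of this option is $O(q\log M)=O(M/\log M)$.

We turn the switch on exactly when $\max_i|e_i|\le A$ and $\max_i|\zeta_i+e_i|\le A$. Otherwise we use Step 1. The latter happens with probability at most $C_M/A$. We can therefore fix $A$ so large that $\mathbb E[D;\text{switch off}]\le1$ for every block.

**Step 3. The loss with the switch on.** Consider the block following $t$, and use the rule $F^{\theta_t}$ of Lemma 2.4.

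The exponents $V-\psi^0$ tend to zero uniformly on the block, in probability. Thus $k^{-1}\sum_i(z_i-\sqrt n\,\Delta_iB)^2\to0$ in probability, where $\Delta_iB$ is the Brownian increment over the same interval. Expand $x_ie^{-\psi_i/2}=z_ie^{\varepsilon e_i/2}$, and apply Chebyshev's inequality to the Brownian increments, conditionally on $\mathcal F_s$. On $\{\max|e_i|\le A\}$, this gives
$$T^\psi_l=T_l+\Big(0,\int_{(l-1)/d}^{l/d}e(u)\,du\Big)+o_P(1).$$
When the switch is on, the loss of the block equals
$$\big(w_0(V_t)+o_P(1)\big)\,\frac1k\sum_i\big([\zeta_i+e_i]-F^{\theta_t}_{l(i)}\big)^2,\tag{3.2}$$
where $l(i)$ is the cell of $i$. This loss is at most $4A^2M$.

Apply Lemma 2.3 with $e$ and $V_t$ included in $\mathcal S$. Choose its grid so that it refines that of $F^{\theta_t}$ with probability close to one. Rules are bounded and continuous, so the normalized sum in (3.2) can be replaced by the integral in Lemma 2.4, with an arbitrarily small error in mean. By that lemma and (3.1), the limit superior of the mean loss with the switch on is at most
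$$M\,\mathbb E[w_0(V_t)R_M(\theta_t)]+O(M/\log^2M).$$

**Step 4. Choice of the header.** The map $(t,\omega)\mapsto F^{\theta_t}$ is measurable and has countable range. Approximate its level sets by finite unions of products of dyadic intervals and events. We obtain an integer $m$ and random rules $F^1,\dots,F^m$ of level $A$, taken from a fixed finite set, such that $F^{\theta_t}=F^{\lceil mt\rceil}$ outside a set of $dt\otimes\mathbb P$-measure at most $1/(A^2M)$.

These rules need not be adapted, because the infimum in Lemma 2.1 is inside the expectation. Using them adds $O(1)$ per block, on average, to the mean loss. The header costs $O(\log n)$.

Sum over the blocks by integrating over $t$. After division by $n^{1/\beta}$, our expert has mean loss at most $\mathbb E\Lambda^{w_0}_M+O(1/\log M)+o(1)$ and mean cost $O(1/\log M)+o(1)$. Lemma 2.1 with $\delta=(\log M)^{-1/2}$, together with (2.3), completes the proof. ∎

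### 3.3 Proof of Theorem 3.1

Put
$$\mathcal E_i=\frac{(\varphi(\hat V_i)-\varphi(V_{t_i}))^2}{\varepsilon^2w_0(V_{t_i})},\qquad w_*=\min_{[-K,K]}w_0>0 .$$
Since $\varphi$ is smooth and strictly monotone, we have, uniformly in $i$,
$$\min\{\mathcal E_i,4A^2\}=(1+o(1))\min\{\varepsilon^{-2}(\hat V_i-V_{t_i})^2,4A^2\},\qquad\varepsilon^{-2}\min\{(\hat V_i-V_{t_i})^2,1\}\le C\mathcal E_i .\tag{3.3}$$
Subtract Proposition 3.1, with weight $w_0-w_*$ and $A\to\infty$, from Proposition 3.2. This gives
$$\limsup_n\frac1n\sum_i\mathbb E\,\mathcal E_i\le\mathbb E\Lambda_M+\gamma_M/w_* .$$
Subtracting Proposition 3.1 again, now with weight $1$, yields
$$\limsup_n\frac1n\sum_i\mathbb E(\mathcal E_i-4A^2)^+\le\mathbb E(\Lambda_M-\Lambda^1_{M,A})+\gamma_M/w_* .$$
Let $A\to\infty$ and then $M\to\infty$. By (3.3), large errors are negligible:
$$\lim_{A\to\infty}\limsup_n\,n^{-1/\beta}\sum_i\mathbb E\big[\min\{(\hat V_i-V_{t_i})^2,1\};\ |\hat V_i-V_{t_i}|>A\varepsilon\big]=0 .\tag{3.4}$$
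Consequently $\limsup_n\mathbb EL_n(\hat V)\le\mathbb E\Lambda_M+\gamma_M/w_*$.

Proposition 3.1 also gives $\mathbb E(\Lambda_M-L_n(\tilde V))^+\to0$ for every $M$ and every $\tilde V$. Hence
$$\limsup_n\mathbb E|L_n(\hat V)-\Lambda_M|\le\gamma_M/w_* .$$
Thus $(\Lambda_M)$ is Cauchy in $L^1$, and (i) and (ii) follow.

For (iii), clip $\hat V$ to $[-K-1,K+1]$. By (3.4), the normalized mean squared error of the clipped estimator, without the cap, tends to $\mathbb E\Lambda$. That of $V^*$ is no larger, and by (i) it is at least $\mathbb E\Lambda-o(1)$. The Pythagorean identity for conditional expectations gives the last assertion. ∎

## 4 Efficient Two-Sided Estimation

We now allow the estimator to use all of $x=(x_0,\dots,x_{n-1})$. As in Figueroa-López and Li (2016), we assume in this section that $V$ is independent of $B$. We also assume that the bound $K$ is known.

The construction conditions our real-time forecasts on future data. It needs a way of extracting an estimate from a predictive law, which the next lemma provides. Its proof is in the Appendix.

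**Lemma 4.1.** *For $\rho>0$ there is a map $Q\mapsto a(Q)$ from laws on $\mathbb R$ to $\mathbb R$, depending only on $K$ and $\rho$, such that*
$$\mathrm{KL}(N_v\,\|\,Q)\ge\tfrac14(1-\eta_\rho)\min\{|v-a(Q)|,\rho\}^2\qquad(|v|\le K),$$
*where $\eta_\rho\to0$ as $\rho\to0$.*

Let $\rho=1/\log n$, and let $\bar V_i$ be $\hat V_i$ clipped to $[-K,K]$. Let $\mathbb Q$ be the law on $\mathbb R^n$ under which $x_i$, given its past, has law $N_{\bar V_i}$.

For $2\le m\le\log n$, let $Q_{m,i}$ be the $\mathbb Q$-conditional law of $x_i$ given all $x_j$ with $j<i$ or $j\not\equiv i\pmod m$. Let $\tilde V^m_i$ be the projection of $a(Q_{m,i})$ onto $[\bar V_i-\rho/2,\bar V_i+\rho/2]$. Finally, set $\check V=\tilde V^{\hat m}$, where $\hat m$ minimizes
$$\sum_i\big(y_i-\varphi(\tilde V^m_i)\big)^2/w_0(\bar V_i).\tag{4.1}$$

**Theorem 4.1.** *Under Assumptions 1 and 2, if $V$ is independent of $B$, then*
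$$\lim_nn^{-1/\beta}\sum_i\mathbb E(\check V_i-V_{t_i})^2=\lim_nn^{-1/\beta}\sum_i\mathbb E\big(\mathbb E[V_{t_i}\mid x]-V_{t_i}\big)^2=\frac{\mathbb E\Lambda}{2H+1}.$$

*Proof.* Given $V$, the returns are independent with laws $N_{v_i}$, where $v_i=\log\big(n\int_{t_i}^{t_{i+1}}e^{V_s}ds\big)$. By Assumption 1, $\sum_i\mathbb E(v_i-V_{t_i})^2=o(n^{1/\beta})$, so we may take $v_i$ as the target. Write $J_N=\frac14N^{1/\beta}\,\mathbb E\Lambda$, and let $\mathcal I$ denote mutual information.

**Step 1. Information bounds.** We have $\mathrm{KL}(N_v\|N_a)=\frac12(e^{v-a}-1-v+a)\sim\frac14(v-a)^2$ as $v-a\to0$. So Theorem 3.1 and (3.4) give
$$\mathcal I(V;x)\le\sum_i\mathbb E\,\mathrm{KL}(N_{v_i}\|N_{\bar V_i})=J_n+o(n^{1/\beta}).\tag{4.2}$$

Next, let $i_0\le\dots\le i_{N-1}$ be indices with $N\asymp n$ and $|i_j/n-j/N|=O(1/n)$. Let the $x'_j$ be independent given $V$, with laws $N_{v_{i_j}}$. We claim that
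$$\mathcal I(V;x')\ge J_N-o(n^{1/\beta}).\tag{4.3}$$
Choose a fixed integer $c$ such that $(i_j+1)/n\le(j+c)/N$ for all $j$, and realize
$$x'_j=e^{v_{i_j}/2}\sqrt N\,\big(B_{(j+c+1)/N}-B_{(j+c)/N}\big).$$
The proofs of Lemma 2.3 and Proposition 3.1 use only two properties of the adapted returns: the bound of Lemma 2.2, and the approximation of the first coordinate of $T_l$ by a Brownian increment. Both hold for $x'$ at frequency $N$, because $v_{i_j}$ lies in the range of $V$ over an interval of length $O(1/N)$ ending at $(j+c)/N$. Thus Proposition 3.1 applies to $x'$.

By the chain rule, $\mathcal I(V;x')=\sum_j\mathbb E\,\mathrm{KL}(N_{v_{i_j}}\|Q_j)$, where $Q_j$ is the law of $x'_j$ given its past. Apply Lemma 4.1, and then Proposition 3.1 to the real-time estimator $a(Q_j)$. This is allowed because $\rho/\varepsilon\to\infty$. Letting $A\to\infty$ and then $M\to\infty$ proves (4.3).

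**Step 2. Lower bound.** Fix $m$ and a residue class $\mathcal C$ modulo $m$. Let $x''$ consist of conditionally independent copies of the $x_i$ with $i\in\mathcal C$, and put $v_i^*=\mathbb E[v_i\mid x]$. By (4.2) and (4.3),
$$\sum_{i\in\mathcal C}\mathbb E\,\mathrm{KL}(N_{v_i}\|N_{v^*_i})\ge\mathcal I(V;x''\mid x)\ge\big((1+1/m)^{1/\beta}-1\big)J_n-o(n^{1/\beta}).$$
Sum over the classes and let $m\to\infty$. The sum over all $i$ is then at least $J_n/\beta-o(n^{1/\beta})$.

Since $v_i-v^*_i=(v_i-\bar V_i)-\mathbb E[v_i-\bar V_i\mid x]$, Jensen's inequality transfers the uniform integrability (3.4) to $v_i-v_i^*$. We may therefore replace each divergence by $\frac14(v_i-v_i^*)^2$. This gives the lower bound $\mathbb E\Lambda/\beta$.

**Step 3. Upper bound for fixed $m$.** The sum in (4.2) is the mean log-likelihood ratio of $\mathcal L(x\mid V)$ to $\mathbb Q$. Factor this ratio in a different order, taking first the indices outside $\mathcal C$ and then those in $\mathcal C$ in increasing order. The first part contributes at least $\mathcal I(V;(x_i)_{i\notin\mathcal C})$. Hence, by (4.3),
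$$\sum_{i\in\mathcal C}\mathbb E\,\mathrm{KL}(N_{v_i}\|Q_{m,i})\le\big(1-(1-1/m)^{1/\beta}\big)J_n+o(n^{1/\beta}).$$

Call $i$ *good* if $|v_i-\bar V_i|\le\rho/2$. For good $i$, we have $|\tilde V^m_i-v_i|\le\min\{|a(Q_{m,i})-v_i|,\rho\}$. For the other $i$, we have $|\tilde V^m_i-v_i|\le2|\bar V_i-v_i|$. By (3.4), the latter indices contribute $o(n^{1/\beta})$ in mean, simultaneously for all $m$. Lemma 4.1 now gives
$$\limsup_nn^{-1/\beta}\sum_i\mathbb E(\tilde V^m_i-v_i)^2\le m\big(1-(1-1/m)^{1/\beta}\big)\mathbb E\Lambda .$$
The right side tends to $\mathbb E\Lambda/\beta$ as $m\to\infty$.

**Step 4. Selection of $m$.** Let $\ell_m=\sum_i(\varphi(\tilde V^m_i)-\varphi(v_i))^2/w_0(\bar V_i)$, and define $\ell_0$ likewise with $\bar V$ in place of $\tilde V^m$. The same split into good and other indices shows that, uniformly in $m$,
$$\ell_m=(1+o(1))\sum_i(\tilde V^m_i-v_i)^2+o_{L^1}(n^{1/\beta}).$$
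Up to a term that does not depend on $m$, the criterion (4.1) equals $\ell_m+2\sum_ic^m_i\xi_i$, where
$$\xi_i=y_i-\varphi(v_i),\qquad c^m_i=\big(\varphi(\bar V_i)-\varphi(\tilde V^m_i)\big)/w_0(\bar V_i).$$
Within each residue class, this sum is a martingale given $V$ and the returns in the other classes. Also $\sum_i(c^m_i)^2\le C(\ell_m+\ell_0)$.

Apply Hoeffding's inequality (A.1) with both signs to the at most $\log^2n$ pairs formed by an $m$ and a class. For each fixed $m$ and each small $\delta$, we get
$$(1-C\delta)\,\mathbb E\ell_{\hat m}\le(1+C\delta)\,\mathbb E\ell_m+C\delta\,\mathbb E\ell_0+C\delta^{-1}\log^2n .$$
Divide by $n^{1/\beta}$, and let $n\to\infty$, $\delta\to0$ and $m\to\infty$, in this order. Since the conditional expectation minimizes the mean squared error, Step 2 completes the proof. ∎

**Remark 4.1.** For Brownian volatility, the two-sided constant is $2^{-1/2}\,\mathbb E\int_0^1|g'(U_t)b_t|\,dt$. This is the constant of the exponential kernel with the locally optimal bandwidth, so no nonlinear method improves on that kernel.

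For $V=g(W)$ with $W$ an $\alpha$-stable process, the situation is different. The variance $e^V$ is a martingale with bounded predictable variation rate plus a bounded drift, so its mean squared increments have order $h$. The expansion of Figueroa-López and Li (2016) then gives a kernel risk of order $n^{-1/2}$ at the best bandwidth. Theorems 3.1 and 4.1 give the smaller order $n^{-2/(2+\alpha)}$.

## Appendix: Proofs

### Proof of Lemma 2.1

Let $\xi_i$ be martingale differences, each conditionally confined to an interval of length one, and let $c_i$ be predictable. Hoeffding's lemma gives
$$\mathbb E\exp\Big(2\delta\Big[2\sum_ic_i\xi_i-\delta\sum_ic_i^2\Big]\Big)\le1 .\tag{A.1}$$
For $y\in[0,1]$, the map $a\mapsto e^{-(y-a)^2/2}$ is concave on $[0,1]$. Jensen's inequality and telescoping of the denominators in (2.2) give, for every $f$,
$$\sum_i(y_i-\varphi(\hat V_i))^2\le S_n(f)+2\log(1/\pi_f).$$
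Expand both sides with $\xi_i=y_i-\mu_i$. The cross term involving $\hat V$ has mean zero. Let $\Xi_f$ be the bracket in (A.1) for $c_i=\mu_i-\varphi(f_i)$. Then, for every $f$,
$$2\delta\,\Xi_f\le\log(1/\pi_f)+\log\sum_{f'}\pi_{f'}e^{2\delta\Xi_{f'}} .$$
The last term does not depend on $f$, and its mean is nonpositive by (A.1). Since $2+1/(2\delta)\le3/\delta$, the lemma follows. ∎

### Proof of Lemma 2.2

We iterate the coefficient-freezing argument of Fournier and Printems (2010). Let $\sigma=e^{V/2}$, $s_j=t_{i+1}-2^{-j}/n$, and
$$x^{(j)}=\sqrt n\Big(\int_{t_i}^{s_j}\sigma\,dB+\sigma_{s_j}(B_{t_{i+1}}-B_{s_j})\Big).$$
Then $x^{(0)}$ has conditional law $N_{V_{t_i}}$, and $x^{(j)}\to x_i$ in $L^2$.

Given $\mathcal H_{s_{j+1}}$, the variables $x^{(j)}$ and $x^{(j+1)}$ are Gaussian, with variances $2^{-j-1}\sigma_{s_j}^2$ and $2^{-j-1}\sigma_{s_{j+1}}^2$. Their means differ by $\sqrt n\int_{s_j}^{s_{j+1}}(\sigma-\sigma_{s_j})\,dB$. By convexity of $d_H^2$, the Itô isometry and the boundedness of $V$,
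$$\mathbb E\,d_H^2\big(\mathcal L(x^{(j)}\mid\mathcal H_{t_i}),\mathcal L(x^{(j+1)}\mid\mathcal H_{t_i})\big)\le C\,\mathbb E\operatorname{osc}(V;[s_j,s_{j+1}])^2\le C(2^{-j}/n)^{pH}.$$
Sum the square roots over $j$, and use the lower semicontinuity of $d_H$ under weak convergence. ∎

### Proof of Lemma 2.3

Fix a small $\eta'>0$, and let $Z^h=\Phi(\theta_t,B^{s,h},W^{s,h})$. The law of $(\theta_t,B^{s,h},W^{s,h})$ does not depend on $n$. By Assumption 2, $\max_i|\zeta_i-Z^h_{i/k}|\to0$ in probability.

**Step 1. Approximation.** The process $Z^h$ is càdlàg and non-anticipating in $B^{s,h}$. So, for every large power of two $d$, there are bounded continuous functions $G_l$ of $\theta_t$, $W^{s,h}$ and the increments of $B^{s,h}$ over the first $l-1$ cells, whose step process $G$ satisfies
$$\mathbb P\Big(\int_0^M(Z^h_u-G_u)^2du>\eta'\Big)<\eta' .\tag{A.2}$$
The first coordinate of $T_l$ is $h^{-1/2}\int e^{(V-\psi^0)/2}dB$ over the cell. It therefore differs from the increment of $B^{s,h}$ by $o_P(1)$. Let $\tilde G_l$ be $G_l$ evaluated at these first coordinates. For large $n$, with probability at least $1-2\eta'$,
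$$k^{-1}\sum_i(\zeta_i-\tilde G_{l(i)})^2\le2\eta' .\tag{A.3}$$

**Step 2. An ideal model.** In the ideal model, $(\mathcal S,W^{s,h})$ has its true law. Given these variables and the earlier cells, the $z_i$ in cell $l$ are independent with law $N_{\varepsilon\tilde G_l}$.

Let $\mathcal H_u=\mathcal F_u\vee\sigma(W^{s,h})$ for $u\ge s$. In this filtration, $B$ is still a Brownian motion. Let $\delta_i$ be the Hellinger distance between the true law of $z_i$ given $\mathcal H_{s+i/n}$ and its ideal law. By Lemma 2.2, (A.3) and $kn^{-pH}\to0$, we have $\sum_i\delta_i^2\le C\eta'$ with probability at least $1-3\eta'$.

Let $\lambda_i$ be the density at $z_i$ of the absolutely continuous part of the ideal conditional law with respect to the true one. The conditional mean of $\sqrt{\lambda_i}$ is $1-\delta_i^2/2$, and that of $\lambda_i$ is at most one. Stop the martingale $\prod_i\sqrt{\lambda_i}/(1-\delta_i^2/2)$ just before the predictable sum $\sum\delta_i^2$ exceeds $C\eta'$. The stopped martingale has mean one and variance $O(\eta')$. Hence $\mathbb E(1-\prod_i\lambda_i)^+$ is small when $\eta'$ is small.

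By successive conditioning, the image of the measure $(\prod_i\lambda_i)\,\mathbb P$ under $(\mathcal S,W^{s,h},z)$ is dominated by the ideal law. So the true and ideal laws are within $\mathbb E(1-\prod_i\lambda_i)^+$ in total variation.

**Step 3. The Gaussian limit.** In the ideal model, the $z_i$ of cell $l$ are uniformly distributed on a sphere, given $T_l$ and everything earlier. They can therefore be generated from $T_l$ and an independent uniform variable $\upsilon_l$.

Their sample mean and their centered sum of squares are independent, and are respectively Gaussian and scaled chi-square. By Scheffé's lemma, the conditional law of $T_l$ approaches
$$N\big((0,\tilde G_l/d),\operatorname{diag}(1/d,2/d)\big)$$
in total variation, uniformly over bounded values of $\tilde G_l$. These are the conditional laws of the increments of $B'$ and of $Y^G=\int_0^\cdot G'+\sqrt2\,W^\perp$, where $G'$ is the step process built from $(\theta_t,B',W')$.

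Given $(\theta_t,B',W')$, the laws of $Y^G$ and $Y$ are within $\|G'-Z\|_{L^2[0,M]}$ in total variation. By (A.2), this distance is small with high probability.

A maximal coupling, conditional on $\mathcal S$, now gives (a) together with $W'=W^{s,h}$, except on an event of small probability. On the coupling event, $\tilde G=G'$. Thus (A.2) and (A.3) give (b). Taking $\eta'$ small enough completes the proof. ∎

### Proof of Lemma 2.4

Write $\mathbb E[Z_u\mid\mathcal Y_u]=\hat f_u(B',Y)$. Since $\Phi$ is non-anticipating, conditioning on the whole path of $B'$ does not change this filter. We work conditionally on $B'$.

Let $\mathsf P_z$ be the law of $\int_0^\cdot z+\sqrt2\,W^\perp$ on $[0,M]$. Let $\bar{\mathsf P}_e$ be the average of $\mathsf P_{Z+e}$ over $W'$. The signal is integrable, and both $Z$ and $\hat f$ are almost surely square integrable in time. The innovation formula (Liptser and Shiryaev 2001, Chapter 7) therefore gives
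$$\frac{d\bar{\mathsf P}_0}{d\mathsf P_0}=\exp\Big(\frac12\int_0^M\hat f\,dY-\frac14\int_0^M\hat f^2du\Big).$$
By Girsanov's theorem, $4\,\mathrm{KL}(\mathsf P_z\|\bar{\mathsf P}_0)=\mathbb E_{\mathsf P_z}\int_0^M(z-\hat f)^2du$. Taking $z=Z$ and averaging proves the first assertion. Next, as in Weissman (2010),
$$\mathbb E\,\mathrm{KL}(\mathsf P_{Z+e}\|\bar{\mathsf P}_0)=\mathbb E\,\mathrm{KL}(\mathsf P_{Z+e}\|\bar{\mathsf P}_e)+\mathbb E\,\mathrm{KL}(\bar{\mathsf P}_e\|\bar{\mathsf P}_0)\le\frac14MR_M+\frac14\int_0^Me^2 .$$
Here we used translation invariance for the first term and joint convexity for the second. Clipping can only reduce the error. So the desired bound holds for $[\hat f]$, without the added $1$.

The bounded adapted process $[\hat f]$ can be approximated in $L^2(du\otimes\mathbb P)$ by dyadic step processes that depend continuously on finitely many earlier increments. It can therefore be approximated by rules. The law of $(B',Y+\int e)$ has a density with respect to that of $(B',Y)$ whose second moment is at most $e^{MA^2/2}$. Hence the approximation is uniform in $e$.

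Let $F^\theta$ be the first rule, in a fixed enumeration, that satisfies the bound. By continuity, it suffices to check the bound on a countable dense set of $e$, so this choice is measurable. ∎

### Proof of Lemma 4.1

Let $r=dN_v/dN_{v'}$ and $0<\lambda<1$. For any $Q$,
$$\lambda\,\mathrm{KL}(N_v\|Q)+(1-\lambda)\,\mathrm{KL}(N_{v'}\|Q)\ge\mathbb E_{N_{v'}}\big[\lambda r\log r-(\lambda r+1-\lambda)\log(\lambda r+1-\lambda)\big],$$
because the left side is minimized by the mixture of the two laws. The function of $r$ in brackets vanishes at $r=1$, as does its derivative. Its second derivative is at least $\lambda(1-\lambda)/(r\vee1)^2$. So the right side is at least $\lambda(1-\lambda)\Delta(v-v')$, where
$$\Delta(v-v')=\tfrac12\,\mathbb E_{N_{v'}}\frac{(r-1)^2}{(r\vee1)^2}.$$
Optimizing over $\lambda$ gives $\mathrm{KL}(N_v\|Q)^{1/2}+\mathrm{KL}(N_{v'}\|Q)^{1/2}\ge\Delta(v-v')^{1/2}$.

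The function $\Delta$ is continuous and is positive away from zero. The Fisher information of the family $N_v$ is $1/2$, so Fatou's lemma gives $\liminf_{u\to0}\Delta(u)/u^2\ge1/4$. Hence $\Delta(u)\ge\frac14(1-\eta_\rho)\min\{|u|,2\rho\}^2$ for $|u|\le2K$, with $\eta_\rho<1$ and $\eta_\rho\to0$.

Put $\varrho_v=2\,(\mathrm{KL}(N_v\|Q)/(1-\eta_\rho))^{1/2}$. Then $\varrho_v+\varrho_{v'}\ge\min\{|v-v'|,2\rho\}$. Thus the intervals $[v-\varrho_v,v+\varrho_v]$ with $|v|\le K$ and $\varrho_v<\rho$ intersect pairwise. They all contain the supremum of their left endpoints, which we call $a(Q)$. If there are no such intervals, we set $a(Q)=0$.

This proves the inequality. For the laws used in Section 4, the divergence is continuous in $v$, so $a(Q)$ is measurable in the data. ∎

### Proof of Proposition 2.1

By Taylor's formula, it suffices to verify the moment bound and the tangent expansion for $U^0$. We then multiply $P^{s,h}$ by $g'(U_s)$ and $\Phi$ by $g'(U_t)$.

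**(a)** The Burkholder–Davis–Gundy inequality gives $\mathbb E|U^0_t-U^0_s|^r\le C_r|t-s|^{rH}$ for all $r\ge2$. Kolmogorov's criterion then gives the moment bound with $p=2$.

Let $P^{s,h}$ be the part of the rescaled increment that is due to the noise before time $s$. It vanishes if $H=1/2$. Otherwise, differentiation and the Itô isometry give
$$\mathbb E(\dot P^{s,h}_u)^2\le Ch^{2-2H}\int_{hu}^\infty r^{2H-3}dr\le Cu^{2H-2}.$$
In the remaining part, replace $(a_r,b_r)$ by $(a_t,b_t)$. By right-continuity and the same two inequalities, the error tends to zero uniformly on $[0,M]$, in probability. Thus $Z=a\,I B'+b\,I W'$, where $IW'_u=\int_0^u(u-r)^{H-1/2}dW'_r/\Gamma(H+1/2)$ and $(a,b)$ now stands for $g'(U_t)(a_t,b_t)$.

Given $B'$, only the second term is random. The singular values of Riemann–Liouville integration of order $\beta/2>1/2$ on $L^2[0,1]$ satisfy $s_j\sim(\pi j)^{-\beta/2}$ (Dostanić and Milinković 1997). By Lemma 2.4 and the Gaussian formula for mutual information,
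$$R_M=\frac2M\sum_j\log\Big(1+\frac{b^2M^\beta s_j^2}2\Big)\longrightarrow\frac2\pi\int_0^\infty\log\Big(1+\frac{b^2}{2\omega^\beta}\Big)d\omega=\frac{2\,(b^2/2)^{1/\beta}}{\sin(\pi/\beta)}.$$
The same formula gives $R_M\le C|b|^{2/\beta}$, so dominated convergence applies.

**(b)** Choose $p\in(2\alpha/(1+\alpha),\alpha)$. Split the jumps of $W$ on an interval $I$ at the size $|I|^{1/\alpha}$, and apply the Burkholder–Davis–Gundy inequality to each part. This gives $\mathbb E\operatorname{osc}(U^0;I)^p\le C|I|^{p/\alpha}$. The same estimate, applied to $b_{r-}-b_t$, gives Assumption 2 with $P=0$ and $Z=bW'$.

Let $r(u)$ be the mean squared filtering error at time $u$ when $b=1$. It is nondecreasing, since revealing $W'$ up to time $v$ reduces the problem at time $u+v$ to the problem at time $u$. It is positive for $u>0$, because the joint law of $(W',Y)$ on $[0,u]$ is equivalent to a product measure.

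Let $\kappa=\lim_ur(u)$. By self-similarity,
$$R_M=|b|^{2/\beta}\,\frac1M\int_0^Mr\big(|b|^{2/\beta}u\big)\,du\ \uparrow\ \kappa\,|b|^{2/\beta},$$
and $2/\beta=2\alpha/(2+\alpha)$. Finally, Proposition 3.2 applied to $V=\arctan W$ shows that $\kappa<\infty$. ∎
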